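\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Supp}{\opn{Supp}}
\newcommand{\Ann}{\opn{Ann}}
\newcommand{\Con}{\opn{Con}}
\newcommand{\ord}{\opn{ord}}
\newcommand{\hgt}{\opn{ht}}
\newcommand{\HH}{\opn{H}}
\newcommand{\Kos}{\opn{K}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}

\numberwithin{equation}{section}

\begin{document}

\title[Reduction to the diagonal with excess]{Reduction to the diagonal with excess and sharp lower bounds for Tor over regular local rings}
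\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a regular local ring, possibly ramified, and let $M,N$ be nonzero finitely generated modules such that $M\otimes_R N$ has finite length. Put $e=\dim R-\dim M-\dim N$. For $e>0$ Serre's intersection multiplicity vanishes, and we bound the terms that cancel in it.
(1) If $M=R/I$ and $N=R/J$ with $I,J$ radical, or more generally generically complete intersections, then $\ell(\Tor_i^R(M,N))\ge\binom{e}{i}$ for every $i$. Equality holds for all $i$ exactly when $I$ and $J$ are complete intersections and $I+J$ is the maximal ideal.
(2) If $2$ is invertible, $M=R/\p$ with $\p$ prime, and $N$ is arbitrary, then $\sum_i\ell(\Tor^R_i(M,N))\ge 2^e$. For $\p$ maximal this is Walker's total rank theorem over $R$. The same bound holds in mixed characteristic $p>2$ if $M$ has no $p$-torsion, or if $p$ kills both modules.
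The proofs rest on a form of adic reduction to the diagonal which is an inequality of partial Euler characteristics, and which for that reason can be carried over to ramified rings.
\end{abstract}
\maketitle

\section{Introduction}

Rings are commutative and noetherian. Complexes are indexed homologically. We write $\ell$ for length, $\kappa(\p)$ for the residue field of a prime $\p$, and $\Kos(\mathbf{g})$ for the Koszul complex on a finite sequence $\mathbf{g}$.

\subsection{Serre's formula and the excess of an intersection}

Let $(R,\m)$ be a regular local ring, and let $M,N$ be nonzero finitely generated $R$-modules with $\ell(M\otimes_RN)<\infty$. The \textbf{excess} of this pair is
\[
e:=\dim R-\dim M-\dim N .
\]
Serre \cite{Se} proved that $e\ge0$, and introduced the multiplicity
\[
\chi(M,N)=\sum_i(-1)^i\ell(\Tor_i^R(M,N)).
\]
For unramified $R$ he showed, by reduction to the diagonal in a completed tensor product, that $\chi>0$ when $e=0$ and $\chi=0$ when $e>0$. Shaul \cite{Sh} extended this adic reduction to the diagonal to a large class of flat adic algebras.
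For ramified $R$, vanishing is a theorem of Roberts \cite{Ro} and Gillet--Soul\'e \cite{GS}, and proofs of positivity appear in the recent preprints \cite{OAI,Ma,La}. We do not use positivity.

When $e>0$, the number $\chi$ says nothing about the size of the individual Tor modules. The work of Auslander and Lichtenbaum (see \cite{Li}) shows that they are nonzero in degrees $0,\dots,e$. This paper is about how small they can be.

\subsection{Two questions about intersections with excess}\label{sec:quest}

\subsubsection{Binomial bounds for subvarieties}

If two complete intersections meet in the reduced closed point, their Tor algebra is an exterior algebra on $e$ generators. This is the local form of the excess intersection formula; see \cite[Theorem 6.7]{CT} for a general statement. In that case $\Tor_i$ has length $\binom ei$. Is this the least possible value for two arbitrary subvarieties, however singular they are and however they meet?

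Theorem \ref{thm:binomial} says that it is, over every regular local ring. If $I,J$ are radical ideals and $I+J$ is $\m$-primary, then
\begin{equation}\label{eqn:main}
\ell\bigl(\Tor^R_i(R/I,R/J)\bigr)\ \ge\ \binom{e}{i}\qquad\text{for all } i .
\end{equation}
Theorem \ref{thm:equality} shows that the example above is the only one in which equality holds for all $i$. Both results are local, so they apply at the generic point of any component of the intersection of two reduced closed subschemes of a regular scheme. In particular they apply to regular arithmetic schemes with bad reduction.

\subsubsection{The total length of Tor}

Take $M=R/\m$. The lengths of the Tor modules are then the Betti numbers of $N$, and $e$ is the codimension of $N$. The Buchsbaum--Eisenbud--Horrocks conjecture \cite{BE2,Ha} predicts the lower bounds $\binom ei$, and it is open. Its consequence that the Betti numbers add up to at least $2^e$ was proved by Walker \cite{Wa} when $2$ is invertible, and by VandeBogert and Walker \cite{VW} in characteristic $2$. Does the inequality
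\begin{equation}\label{eqn:total}
\sum_i\ell\bigl(\Tor_i^R(M,N)\bigr)\ \ge\ 2^e
\end{equation}
remain true when the closed point is replaced by any subvariety, or by any module?

Theorem \ref{thm:total} proves (\ref{eqn:total}) for all pairs if $R$ contains a field. In mixed characteristic $p>2$ it proves (\ref{eqn:total}) when $M=R/\p$ for a prime $\p$, when $M$ has no $p$-torsion, and when $p$ kills both modules.

We do not settle (\ref{eqn:total}) for arbitrary pairs of modules with $p$-torsion, or in mixed characteristic $2$ beyond what (\ref{eqn:main}) gives. Nor do we prove (\ref{eqn:main}) for arbitrary ideals, which would include the Buchsbaum--Eisenbud--Horrocks conjecture for cyclic modules over $R$.

\subsection{The diagonal in mixed characteristic}

It is well known that the Betti numbers of a radical ideal satisfy the binomial bounds, because one can localize at a minimal prime; see \cite{BG} for a survey of such bounds. If $R=k[[\mathbf{x}]]$, reduction to the diagonal identifies the lengths of the Tor modules with the Betti numbers of the module $M\widehat\otimes_kN$ over $k[[\mathbf{x}-\mathbf{y}]]$. So over a field both questions are within easy reach of known results, and the substance of this paper is in mixed characteristic. The closest earlier statements about Tor that we know are the binomial bounds of Brun and R\"omer \cite{BR} for multigraded modules over a polynomial ring, and the results and questions of Boix and Lima-Pereira \cite{BL} on pairs of complete intersections.

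Three difficulties appear in mixed characteristic. First, over a discrete valuation ring the derived completed tensor product can have two nonzero homology modules, and such complexes can violate the total rank bound \cite{IW}. Second, there is no translation in the direction of $p$, so lengths of Tor are no longer Betti numbers. Third, a ramified ring is only a hypersurface in a power series ring.

We handle these by working with partial Euler characteristics, as Lichtenbaum \cite{Li} did in passing from unramified to ramified rings. In Section \ref{sec:gen} we express them as orders of vanishing of the multipliers of Buchsbaum and Eisenbud \cite{BE1}. Nagata's theorem on symbolic powers then shows that they can only drop on passing to a generic point. In Section \ref{sec:diag} we combine this with adic reduction to the diagonal and prove (\ref{eqn:main}). In Section \ref{sec:total} we treat (\ref{eqn:total}). The case of two modules killed by $p$ needs one more argument, in which Walker's tensor square is twisted by the obstruction to lifting $M$ modulo $p^2$.

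\section{Preliminaries}\label{sec:prel}

\subsection{Partial Euler characteristics}

Let $C$ be a complex over a local ring such that $\HH(C)$ has finite length and $\HH_j(C)=0$ for $j<0$. We set
\[
h(C):=\sum_j\ell(\HH_j(C)),\qquad
\sigma_i(C):=\sum_{j=0}^i(-1)^{i-j}\ell(\HH_j(C)),
\]
and we write $\chi(C)$ for the Euler characteristic. Since $\ell(\HH_i(C))=\sigma_i(C)+\sigma_{i-1}(C)$, we have
\begin{equation}\label{eqn:h-sigma}
h(C)=2\sum_{i\ge0}\sigma_i(C)\qquad\text{if }\sigma_i(C)=0\text{ for }i\gg0 .
\end{equation}

\begin{lem}\label{lem:change}
Let $A$ be a regular local ring, let $f\neq 0$ be a non-unit, and let $R=A/(f)$. Let $M,N$ be finitely generated $R$-modules with $\ell(M\otimes_RN)<\infty$, and put $t_i=\ell(\Tor^R_i(M,N))$. Then
\[
t_i\ge\sigma_i(M\Lot_AN)\quad\text{for all }i,\qquad\text{and}\qquad 2\sum_it_i\ge h(M\Lot_AN).
\]
\end{lem}
\begin{proof}
Write $T_j=\Tor_j^R(M,N)$. There is a change of rings exact sequence
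\[
\cdots\to T_{j+1}\to T_{j-1}\to\Tor^A_j(M,N)\to T_j\to T_{j-2}\to\cdots .
\]
Let $c_j$ be the length of the image of $T_j\to T_{j-2}$. Then
\[
\ell(\Tor_j^A(M,N))=(t_j-c_{j+1})+(t_{j-1}-c_j),
\]
and $t_{-1}=c_0=0$. Summing over $j$ gives the second inequality. The alternating sum over $j\le i$ gives $\sigma_i(M\Lot_AN)=t_i-c_{i+1}$, which gives the first.
\end{proof}

\subsection{Generic complete intersections and Cohen presentations}\label{sec:cohen}

A proper ideal $I$ of a ring $A$ is \textbf{generically a complete intersection} if $IA_\p$ is generated by a regular sequence for every minimal prime $\p$ of $I$. Every proper radical ideal of a regular ring has this property.

The property passes from $I$ to $IB$ whenever $A\to B$ is flat and $IB\ne B$. Indeed, by going-down, minimal primes of $IB$ contract to minimal primes of $I$. It also passes from an ideal of $A/(f)$ to its preimage in $A$, if $f$ is a nonzerodivisor.

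A regular local ring $(R,\m)$ of dimension $d$ has a flat local extension $R'$ which is complete and regular, has maximal ideal $\m R'$, and has infinite residue field. Base change to $R'$ preserves dimensions of modules and lengths of Tor modules. By Cohen's structure theorem,
\begin{equation}\label{eqn:cohen}
R'\cong A/(f),\qquad A=V[[x_1,\dots,x_d]],
\end{equation}
where $V$ is a complete discrete valuation ring with uniformizer $\pi$. If $R$ contains a field we take $V=k[[\pi]]$ and $f=\pi$. In mixed characteristic $p$ we take for $V$ a Cohen ring, with $\pi=p$.

\subsection{Three known results}

Let $(S,\m_S)$ be a regular local ring. For a nonzero ideal $\a$, let $\ord_S(\a)$ be the largest $n$ with $\a\subseteq\m_S^n$. Nagata \cite[(38.3)]{Na} proved that $\z^{(n)}\subseteq\m_S^n$ for every prime $\z$ and every $n$. Equivalently,
\begin{equation}\label{eqn:nagata}
\ord_S(\a)\ge\ord_{S_\z}(\a S_\z).
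\end{equation}

For a complex $C$ such that $\HH(C)$ is finitely generated, let $\beta(C):=h(C\Lot_SS/\m_S)$. This is the total rank of a minimal free resolution of $C$. The total rank theorem (\cite[Theorem 1]{Wa} and \cite{VW}) says that if $2$ is invertible in $S$, or $S$ contains a field, then
\begin{equation}\label{eqn:walker}
\beta(L)\ge2^{\dim S}
\end{equation}
for every nonzero $S$-module $L$ of finite length.

Finally, suppose that $2$ is invertible in $S$. Let $F$ be a bounded complex of finite free $S$-modules with homology of finite length. The involution $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$ splits $F\otimes_SF$ into its eigencomplexes $T^+$ and $T^-$, and
\begin{equation}\label{eqn:adams}
\chi(T^+)-\chi(T^-)=2^{\dim S}\chi(F).
\end{equation}
This is the formula of Gillet and Soul\'e \cite{GS} for the second Adams operation, in the form used in \cite{Wa}.

\section{Partial Euler characteristics and passage to generic points}\label{sec:gen}

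Let $S$ be a regular local ring of positive dimension. By a \textbf{curve sequence} in $S$ we mean a sequence $\mathbf{u}$ of $\dim S-1$ elements which is part of a regular system of parameters. Then $S/(\mathbf{u})$ is a discrete valuation ring. For an ideal $\a\subseteq S$, let $v_{\mathbf{u}}(\a)$ be the valuation of its image in this ring. Clearly $v_{\mathbf{u}}(\a)\ge\ord_S(\a)$.

Let $F$ be a bounded complex of finite free $S$-modules in non-negative degrees, with differentials $\partial_j:F_j\to F_{j-1}$, and fix bases of the $F_j$. Assume that
\begin{equation}\label{eqn:codim2}
F_\p\text{ is exact for every prime }\p\text{ of height at most }1 .
\end{equation}
Let $K$ be the fraction field of $S$ and let $r_j$ be the rank of $\partial_j$. Thus $r_0=0$ and $\opn{rank}F_j=r_j+r_{j+1}$. The image of $\partial_j\otimes K$ determines a line in $\bigwedge^{r_j}F_{j-1}\otimes K$. As $S$ is factorial, this line is spanned by a vector $a_j\in\bigwedge^{r_j}F_{j-1}$ whose coordinates have no common factor, and $a_j$ is unique up to a unit.

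Let $\a_j(F)$ be the ideal generated by the coordinates of $a_j$. These ideals are nonzero, and their formation commutes with localization. We have $\a_j(F)=S$ for $j=1$ and for $j\gg0$. When $F$ is a resolution, the $a_j$ are the multipliers of \cite{BE1}, and (\ref{eqn:fitting}) below comes from the first structure theorem of that paper. Our complexes are not always resolutions, so we include the short proof.

\begin{lem}\label{lem:mult}
Assume (\ref{eqn:codim2}). Let $\mathbf{u}$ be a curve sequence such that $F/\mathbf{u}F$ has homology of finite length. Then
\[
\sigma_i(F/\mathbf{u}F)=v_{\mathbf{u}}(\a_{i+2}(F))\qquad\text{for all }i\ge0 .
\]
\end{lem}
\begin{proof}
Write $\a_j=\a_j(F)$, and let $I_j$ be the ideal of $r_j\times r_j$ minors of $\partial_j$. We first show that
\begin{equation}\label{eqn:fitting}
I_j=\a_j\a_{j+1}\qquad(j\ge1).
\end{equation}
Identify the top exterior power of $F_j$ with $S$. Consider the two maps
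\[
w\mapsto(\textstyle\bigwedge^{r_j}\partial_j)(w)\qquad\text{and}\qquad w\mapsto(a_{j+1}\wedge w)\,a_j
\]
from $\bigwedge^{r_j}F_j\otimes K$ to $Ka_j$. Both are nonzero. Since $F\otimes K$ is exact, both factor through the one-dimensional space $\bigwedge^{r_j}\bigl((F_j\otimes K)/\ker(\partial_j\otimes K)\bigr)$. So they differ by a scalar $\lambda\in K^\times$, and comparing matrix entries gives $I_j=\lambda\a_j\a_{j+1}$.

At a prime of height one, $F$ is split exact, so $I_j$ becomes the unit ideal. So do $\a_j$ and $\a_{j+1}$, by their definition. Hence $\lambda$ is a unit at every prime of height one, and so $\lambda\in S^\times$. This proves (\ref{eqn:fitting}).

The complex $F/\mathbf{u}F$ is exact over the fraction field of $S/(\mathbf{u})$. Therefore its differentials again have ranks $r_j$, and its $j$-th homology is the torsion submodule of the cokernel of its $(j+1)$-st differential. By the Smith normal form and (\ref{eqn:fitting}),
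\[
\ell(\HH_j(F/\mathbf{u}F))=v_{\mathbf{u}}(I_{j+1})=v_{\mathbf{u}}(\a_{j+1})+v_{\mathbf{u}}(\a_{j+2}).
\]
The alternating sum over $0\le j\le i$ telescopes, and $v_{\mathbf{u}}(\a_1)=0$.
\end{proof}

\begin{thm}\label{thm:gen}
Let $S$ be a regular local ring with infinite residue field. Let $G$ be a complex such that $\HH(G)$ is nonzero, finitely generated, concentrated in non-negative degrees, and supported in codimension at least $2$. Let $\mathbf{z}$ be a curve sequence such that $\Kos(\mathbf{z})\otimes G$ has homology of finite length, and let $\z$ be a minimal prime of $\Supp G$. Then there is a curve sequence $\mathbf{u}$ in $S_\z$ such that
\[
\sigma_i(\Kos(\mathbf{z})\otimes G)\ \ge\ \sigma_i(\Kos(\mathbf{u})\otimes G_\z)\ \ge\ 0\qquad\text{for all }i .
\]
Lengths in the middle term are taken over $S_\z$. All these numbers are zero for $i\gg0$.
\end{thm}
\begin{proof}
Let $F$ be a minimal free resolution of $G$. It satisfies (\ref{eqn:codim2}). Put $\a_j=\a_j(F)$ and $c=\hgt\z$.

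Only finitely many of the ideals $\a_jS_\z$ are proper. In each of them choose an element of least order. The initial forms of these elements are nonzero polynomials in $c$ variables over the infinite field $\kappa(\z)$. So we can choose a regular system of parameters $u_1,\dots,u_c$ of $S_\z$ such that none of the forms vanishes at $(0,\dots,0,1)$. With $\mathbf{u}=(u_1,\dots,u_{c-1})$ we then have
\[
v_{\mathbf{u}}(\a_jS_\z)=\ord_{S_\z}(\a_jS_\z)\qquad\text{for all }j .
\]
Since $\z$ is minimal in the support, $F_\z/\mathbf{u}F_\z$ has homology of finite length. We apply Lemma \ref{lem:mult} over $S$ and over $S_\z$, and use (\ref{eqn:nagata}):
\begin{align*}
\sigma_i(\Kos(\mathbf{z})\otimes G)=v_{\mathbf{z}}(\a_{i+2})&\ge\ord_S(\a_{i+2})\\
&\ge\ord_{S_\z}(\a_{i+2}S_\z)=\sigma_i(\Kos(\mathbf{u})\otimes G_\z).
\end{align*}
These orders are non-negative, and they are zero as soon as $\a_{i+2}=S$.
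\end{proof}

We will apply this to complexes defined over a larger ring. The next lemma describes their localizations.

\begin{lem}\label{lem:split}
Let $S\to B$ be a local homomorphism of local rings, and let $G$ be a complex of $B$-modules such that $\HH(G)$ is finitely generated over $S$ and concentrated in non-negative degrees. Let $\z$ be a minimal prime of $\Supp_SG$, and let $\Sigma$ be the set of primes $\eta\in\Supp_BG$ whose contraction to $S$ lies in $\z$.

Then $\Sigma$ is finite and nonempty. Each $\eta\in\Sigma$ contracts to $\z$, is minimal in $\Supp_BG$, and satisfies $\dim B/\eta=\dim S/\z$. The degree $\delta_\eta=[\kappa(\eta):\kappa(\z)]$ is finite, and for every finite sequence $\mathbf{u}$ in $S_\z$,
\[
\sigma_i(\Kos(\mathbf{u})\otimes G_\z)=\sum_{\eta\in\Sigma}\delta_\eta\,\sigma_i(\Kos(\mathbf{u})\otimes G_\eta).
\]
Here lengths are taken over $S_\z$ on the left and over $B_\eta$ on the right.
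\end{lem}
\begin{proof}
The ring $B'=B/\Ann_B\HH(G)$ embeds in a finite direct sum of copies of $\HH(G)$. So it is finite over $S$, with $\Supp_SB'=\Supp_SG$. Hence $B'_\z$ is a nonzero algebra of finite length over $S_\z$, and its set of primes is $\Sigma$. This gives all the assertions except the formula. For the formula, note that each homology module of $\Kos(\mathbf{u})\otimes G_\z$ is a $B_\z$-module of finite length supported in $\Sigma$. It is therefore the direct sum of its localizations at the primes $\eta\in\Sigma$.
\end{proof}

\begin{thm}\label{thm:koszul}
Let $B$ be a regular local ring with infinite residue field, and let $N\neq0$ be a finitely generated $B$-module. Let $\mathbf{g}=(g_1,\dots,g_m)$ be a sequence in the maximal ideal such that $\ell(N/\mathbf{g}N)<\infty$, and assume that $\varepsilon:=m-\dim N\ge1$. Put $C=\Kos(\mathbf{g})\otimes N$. Then $\sigma_i(C)\ge0$ for all $i$, with equality for $i\gg0$. Moreover:
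\begin{enumerate}
\item If $N=B/J$ and $J$ is generically a complete intersection, then $\sigma_i(C)\ge\binom{\varepsilon-1}{i}$ for all $i$.
\item If $B$ contains a field, or $2$ is invertible in $B$, then $h(C)\ge2^\varepsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $B$ is complete. Choose a complete discrete valuation ring $V$ and a local homomorphism $V\to B$ which is bijective on residue fields. If $B$ contains a field, take $V=k[[\pi]]$ with $k$ a coefficient field and $\pi\mapsto0$. Otherwise take a Cohen ring.

Map $S=V[[z_1,\dots,z_m]]$ to $B$ by $z_j\mapsto g_j$. By the complete form of Nakayama's lemma, $N$ is finitely generated over $S$. Its support has codimension $m+1-\dim N=\varepsilon+1\ge2$. Choose a minimal prime $\z$ of $\Supp_SN$ of height $\varepsilon+1$. The sequence $\mathbf{z}$ is a curve sequence in $S$, and $C=\Kos(\mathbf{z})\otimes N$. So Theorem \ref{thm:gen} gives the first assertion, and it gives a curve sequence $\mathbf{u}$ in $S_\z$, of length $\varepsilon$, with
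\begin{equation}\label{eqn:kos}
\sigma_i(C)\ge\sigma_i(\Kos(\mathbf{u})\otimes N_\z)\qquad\text{for all }i .
\end{equation}

(1) Suppose first that $N=B$. As $B$ is a domain, $\z$ is the kernel of $S\to B$, and $N_\z$ is a nonzero vector space over $\kappa(\z)$. Thus $\Kos(\mathbf{u})\otimes N_\z$ has zero differential. The right side of (\ref{eqn:kos}) is then
\[
\ell(N_\z)\sum_{j=0}^i(-1)^{i-j}\binom{\varepsilon}{j}=\ell(N_\z)\binom{\varepsilon-1}{i},
\]
which proves this case.

Now let $N=B/J$, and apply Lemma \ref{lem:split} to $N$. Each $\eta\in\Sigma$ is a minimal prime of $J$. So $N_\eta=B_\eta/(\mathbf{w})$ for a regular sequence $\mathbf{w}$ of length $\dim B_\eta$, and
\[
\Kos(\mathbf{u})\otimes N_\eta\simeq\Kos(\mathbf{u},\mathbf{w})\otimes B_\eta .
\]
The sequence $(\mathbf{u},\mathbf{w})$ has length $\varepsilon+\dim B_\eta$. By the case already proved, $\sigma_i$ of this complex is at least $\binom{\varepsilon-1}{i}$. The claim follows from (\ref{eqn:kos}) and Lemma \ref{lem:split}.

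(2) Extend $\mathbf{u}$ by one element $u'$ to a regular system of parameters of $S_\z$. The complex $\Kos(\mathbf{u},u')\otimes N_\z$ is the cone of an endomorphism of $\Kos(\mathbf{u})\otimes N_\z$. So $\beta(N_\z)\le2h(\Kos(\mathbf{u})\otimes N_\z)$. By the choice of $V$, the bound (\ref{eqn:walker}) applies over $S_\z$. Using (\ref{eqn:h-sigma}) and (\ref{eqn:kos}), we get
\[
h(C)\ge h(\Kos(\mathbf{u})\otimes N_\z)\ge\tfrac12\beta(N_\z)\ge2^{\varepsilon}.\qedhere
\]
\end{proof}

\section{Reduction to the diagonal with excess}\label{sec:diag}

In this section and the next, $V$ is a complete discrete valuation ring with uniformizer $\pi$ and infinite residue field $k$. We set
\[
A=V[[x_1,\dots,x_d]],\qquad B=A\widehat\otimes_VA=V[[\mathbf{x},\mathbf{y}]],\qquad S=V[[\mathbf{z}]]\subseteq B,
\]
where $z_j=x_j-y_j$. Let $\iota_1,\iota_2:A\to B$ be the flat maps sending $\mathbf{x}$ to $\mathbf{x}$ and to $\mathbf{y}$. For a finitely generated $A$-module $M$ we write $M_1,M_2$ for its base changes along them. We use the same subscripts for extensions of ideals.

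The sequence $\mathbf{x}$ is regular on $N_2=N[[\mathbf{x}]]$, with quotient $N$. So the local criterion for flatness gives
\begin{equation}\label{eqn:flat}
\begin{aligned}
&\text{if $\pi$ is a nonzerodivisor on $N$, then $N_2$ is flat over $A$ via $\iota_1$;}\\
&\text{if $\pi N=0$, then $N_2$ is flat over $A/(\pi)$ via $\iota_1$.}
\end{aligned}
\end{equation}
The same holds with the indices $1$ and $2$ exchanged.

Let $M,N$ be nonzero finitely generated $A$-modules with $\ell(M\otimes_AN)<\infty$. Their derived completed tensor product over $V$ is
\[
G:=M_1\Lot_BN_2 .
\]
Adic reduction to the diagonal (\cite[V.B.2]{Se}, \cite[Theorem 4.1]{Sh}) is the isomorphism
\begin{equation}\label{eqn:diag}
\Kos(\mathbf{z})\otimes G\simeq M\Lot_AN .
\end{equation}
Here it can be seen by taking free resolutions of $M$ and $N$, since $\iota_1$ and $\iota_2$ both become the identity modulo $\mathbf{z}$.

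We have $\Supp_BG=\Supp M_1\cap\Supp N_2$. Systems of parameters for $M$ and for $N$ together cut this set down to the closed point, so
\begin{equation}\label{eqn:dimG}
\dim\Supp_BG\le\dim M+\dim N .
\end{equation}
The sequence $\mathbf{z}$ also cuts it down to the closed point. By the complete form of Nakayama's lemma, $\HH(G)$ is therefore finitely generated over $S$.

\begin{lem}\label{lem:contract}
Let $I=\Ann M$ and $J=\Ann N$, and let $\eta$ be a minimal prime of $\Supp_BG$. Then $\iota_1^{-1}(\eta)$ is a minimal prime of $I$, or $\iota_2^{-1}(\eta)$ is a minimal prime of $J$. If $\pi\in I$, the first alternative holds.
\end{lem}
\begin{proof}
Choose minimal primes $\p$ of $I$ and $\q$ of $J$ such that $\p_1+\q_2\subseteq\eta$. Then $\eta$ is minimal over $\p_1+\q_2$.

Suppose that $\pi\notin\q$, or that $\pi\in\p\cap\q$. By (\ref{eqn:flat}) applied to $A/\q$, the ring $B/(\p_1+\q_2)$ is flat over $A/\p$. Going-down then gives $\iota_1^{-1}(\eta)=\p$.

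In the remaining case $\pi\notin\p$, so in particular $\pi\notin I$. The symmetric argument gives $\iota_2^{-1}(\eta)=\q$.
\end{proof}

\begin{prop}\label{prop:unram}
Assume that $\varepsilon:=\dim A-\dim M-\dim N\ge2$, and that $M=A/I$ with $I$ generically a complete intersection.
\begin{enumerate}
\item If $N=A/J$ with $J$ generically a complete intersection, then
\[
\sigma_i(M\Lot_AN)\ge\binom{\varepsilon-1}{i}\qquad\text{for all }i .
\]
\item If $\pi\in I$ and $2$ is invertible in $V$, then $h(M\Lot_AN)\ge2^\varepsilon$, with no condition on $N$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{eqn:dimG}), $\Supp_SG$ has codimension at least $\varepsilon\ge2$. Let $\z$ be one of its minimal primes, and put $c=\hgt\z$. We combine (\ref{eqn:diag}) with Theorem \ref{thm:gen} and Lemma \ref{lem:split}. This gives a sequence $\mathbf{u}$ of $c-1$ elements of $\z S_\z$ such that
\begin{equation}\label{eqn:excess-diag}
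\sigma_i(M\Lot_AN)\ \ge\ \sum_{\eta\in\Sigma}\delta_\eta\,\sigma_i(\Kos(\mathbf{u})\otimes G_\eta)\qquad\text{for all }i .
\end{equation}
The set $\Sigma$ is nonempty, and the left side is zero for $i\gg0$.

Fix $\eta\in\Sigma$. It is minimal in $\Supp_BG$. Since $\dim B=2d+1$ and $\dim B/\eta=\dim S/\z=d+1-c$, we have
\[
\hgt\eta=c+d .
\]
We may assume that $\p=\iota_1^{-1}(\eta)$ is a minimal prime of $I$. In case (2) this holds by Lemma \ref{lem:contract}. In case (1) the hypotheses are symmetric, so by the same lemma we can arrange it by exchanging the roles of $M$ and $N$ for this $\eta$.

Now $IA_\p$ is generated by a regular sequence $\mathbf{g}$, of length $\hgt\p\ge d+1-\dim M$. The map $A_\p\to B_\eta$ is flat and local. Hence, with $N'=(N_2)_\eta$,
\[
\Kos(\mathbf{u})\otimes G_\eta\simeq\Kos(\mathbf{u},\mathbf{g})\otimes N' .
\]
Since $\iota_2$ is flat, every prime in $\Supp N_2$ has height at least $d+1-\dim N$. So
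\[
\dim N'\le(c+d)-(d+1-\dim N)=c-1+\dim N .
\]
It follows that the length of the sequence $(\mathbf{u},\mathbf{g})$ exceeds $\dim N'$ by at least
\[
(c-1)+(d+1-\dim M)-(c-1+\dim N)=\varepsilon .
\]
We can therefore apply Theorem \ref{thm:koszul} to the ring $B_\eta$, the module $N'$ and the sequence $(\mathbf{u},\mathbf{g})$.

In case (1) we have $N'=B_\eta/J_2B_\eta$, and $J_2B_\eta$ is generically a complete intersection by flatness. So $\sigma_i(\Kos(\mathbf{u})\otimes G_\eta)\ge\binom{\varepsilon-1}{i}$ for every $\eta\in\Sigma$, and (\ref{eqn:excess-diag}) gives the claim.

In case (2) we get $h(\Kos(\mathbf{u})\otimes G_\eta)\ge2^\varepsilon$ for every $\eta\in\Sigma$. The claim follows on summing (\ref{eqn:excess-diag}) over $i$ and using (\ref{eqn:h-sigma}).
\end{proof}

Part (1) bounds the partial Euler characteristics, and these are exactly what Lemma \ref{lem:change} transfers to a hypersurface. This settles the first question of Section \ref{sec:quest}.

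\begin{thm}\label{thm:binomial}
Let $(R,\m)$ be a regular local ring. Let $I,J\subseteq\m$ be ideals which are generically complete intersections, for example radical ideals, and assume that $I+J$ is $\m$-primary. Put $e=\dim R-\dim R/I-\dim R/J$. Then
\[
\ell\bigl(\Tor_i^R(R/I,R/J)\bigr)\ge\binom ei\qquad\text{for all }i\ge0 .
\]
\end{thm}
\begin{proof}
For $e=0$ the assertion is that $R/(I+J)\ne0$. Let $e\ge1$. By Section \ref{sec:cohen} we may assume that $R=A/(f)$ as in (\ref{eqn:cohen}), and the preimages of $I$ and $J$ in $A$ are generically complete intersections. Put $M=R/I$ and $N=R/J$. Then $\dim A-\dim M-\dim N=e+1\ge2$. By Lemma \ref{lem:change} and Proposition \ref{prop:unram}(1),
\[
\ell(\Tor_i^R(M,N))\ge\sigma_i(M\Lot_AN)\ge\binom ei .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:equality}
In the situation of Theorem \ref{thm:binomial}, put $t_i=\ell(\Tor_i^R(R/I,R/J))$. The following are equivalent:
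\begin{enumerate}
\item $\sum_it_i=2^e$.
\item $t_i=\binom ei$ for all $i$.
\item $t_0=1$ and $t_1=e$.
\item $I+J=\m$, and each of $I$ and $J$ is generated by a regular sequence.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{thm:binomial}, and (2) implies (3). Both (3) and (4) include the condition $I+J=\m$, which we now assume.

Choose a regular system of parameters $(\mathbf{x}',\mathbf{x}'')$ with $\mathbf{x}'$ in $I$ and $\mathbf{x}''$ in $J$. Put $R'=R/(\mathbf{x}')$ and $R''=R/(\mathbf{x}'')$. Let $b'_j$ be the Betti numbers of $R/I$ over $R'$, and let $b''_j$ be those of $R/J$ over $R''$.

Let $F$ be the minimal free resolution of $R/I$ over $R'$. Since $\mathbf{x}''$ is regular on $R'$, there is an isomorphism
\[
R''\Lot_RR/I\simeq R''\otimes_RF=F/\m F
\]
in the derived category of $R''$. The last complex has zero differential. Applying $R/J\Lot_{R''}-$ gives
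\begin{equation}\label{eqn:product}
t_i=\sum_jb'_jb''_{i-j}.
\end{equation}
By Krull's height theorem,
\[
t_1=b'_1+b''_1\ge\hgt(IR')+\hgt(JR'')=e .
\]
Equality holds if and only if $IR'$ and $JR''$ are generated by regular sequences. This in turn holds if and only if $I$ and $J$ are, because $\mathbf{x}'$ and $\mathbf{x}''$ extend to minimal generating sets of $I$ and $J$. So (3) and (4) are equivalent. When they hold, both minimal resolutions are Koszul complexes, and (\ref{eqn:product}) gives (2).
\end{proof}

\begin{rem}
Once $R$ is presented as $A/(f)$, the proof of Theorem \ref{thm:binomial} makes no further use of its regularity. So the same bounds hold for radical ideals, with $e\ge1$, in any hypersurface $A/(f)$. No assumption of finite projective dimension is needed.
\end{rem}

\section{The total length of Tor}\label{sec:total}

We turn to the second question of Section \ref{sec:quest}. Most of Theorem \ref{thm:total} follows from what we have done. The exception is the case in which $\pi$ kills both modules and neither is assumed to be generically a complete intersection. We treat it first.

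A bar denotes reduction modulo $\pi$. Thus $\bar A=k[[\mathbf{x}]]$, $\bar B=k[[\mathbf{x},\mathbf{y}]]$ and $\bar S=k[[\mathbf{z}]]$. Let $M,N$ be nonzero finitely generated $\bar A$-modules with $\ell(M\otimes_{\bar A} N)<\infty$, and let $P,P'$ be finite free resolutions of them over $\bar A$. By (\ref{eqn:flat}), the complex $E:=P_1\otimes_{\bar B}P'_2$ is a $\bar B$-free resolution of the module
\[
U:=M_1\otimes_{\bar B}N_2=M\otimes_{\bar A}N_2 .
\]
As in Section \ref{sec:diag}, $U$ is finitely generated over $\bar S$, and
\begin{equation}\label{eqn:field-diag}
E/\mathbf{z}E=P\otimes_{\bar A}P',\qquad\dim U\le\dim M+\dim N .
\end{equation}

If $t$ is a chain map of degree $-2$ from a complex $C$ to itself, we let $\Con(t;C)$ be the complex with terms $C_n\oplus C_{n-1}$ and differential
\[
(a,b)\mapsto(\partial a,\,-ta-\partial b).
\]
It is a shift of the mapping cone of $t$. So homotopic maps give isomorphic complexes. Also, a quasi-isomorphism which intertwines two such maps up to homotopy induces a quasi-isomorphism between the associated complexes.

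Lift $P$ to a graded free $A$-module $\tilde P$, and lift its differential to a map $\tilde\partial$ of degree $-1$. Then $\tilde\partial^2=\pi\tilde t$ for a unique map $\tilde t$, and $\tilde t$ commutes with $\tilde\partial$. Its reduction $t$ is a chain map of degree $-2$ on $P$. This is the operator of Eisenbud \cite{Ei}, and we call it a \textbf{lifting obstruction} on $P$.

\begin{lem}\label{lem:obstruction}
Let $t$ be a lifting obstruction on $P$.
\begin{enumerate}
\item For every $\bar A$-module $L$, the homology of $\Con(t;P)\otimes_{\bar A}L$ is $\Tor^A(M,L)$.
\item If $M=\bar A/\p$ with $\p$ prime, then $t$ is null-homotopic on $P_\p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The modules $\tilde P_n\oplus\tilde P_{n-1}$ form a complex with differential
\[
(a,b)\mapsto(\tilde\partial a+\pi b,\,-\tilde ta-\tilde\partial b).
\]
The map $(a,b)\mapsto\bar a$ is a surjective chain map from it to $P$. A cycle $(\pi a,b)$ in the kernel has $b=-\tilde\partial a$, so it is the boundary of $(0,a)$. Thus the kernel is acyclic, and our complex is a free resolution of $M$ over $A$. Its reduction modulo $\pi$ is $\Con(t;P)$.

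(2) Put $\kappa=\kappa(\p)$ and $n=\dim\bar A_\p$. The localizations of $\bar A$ and of $A$ at $\p$ are regular, of dimensions $n$ and $n+1$. So the homology of $P\otimes\kappa$ has dimension $2^n$, and by (1) the homology of $\Con(t;P)\otimes\kappa$ has dimension $2^{n+1}$. This forces $t$ to act as zero on $\HH(P\otimes\kappa)$. The homotopy class of $t$ on $P_\p$ is an element of
\[
\Ext^2_{\bar A_\p}(\kappa,\kappa)=\opn{Hom}_\kappa(\HH_2(P\otimes\kappa),\HH_0(P\otimes\kappa)),
\]
and it is given by this action. Hence it is zero.
\end{proof}

The proof of the next result follows the plan of \cite{Wa}, which is to estimate the homology of a tensor square from above and from below. We apply it to the cone of the difference of the lifting obstructions on the two factors. This doubles the lower estimate.

\begin{prop}\label{prop:fibre}
Assume that $2$ is invertible in $V$. Let $M,N$ be nonzero finitely generated $A$-modules killed by $\pi$, with $\ell(M\otimes_AN)<\infty$. Then
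\[
h(M\Lot_AN)\ge2^{\dim A-\dim M-\dim N}.
\]
\end{prop}
\begin{proof}
Choose a filtration of $M$ with quotients $\bar A/\p^{(j)}$, where the $\p^{(j)}$ are prime. By the horseshoe lemma we may take $P$ to be filtered by subcomplexes whose quotients $P^{(j)}$ are finite free resolutions of the $\bar A/\p^{(j)}$. The differential of $P$ is then block triangular, and we choose $\tilde\partial$ of the same shape. The resulting lifting obstruction $t$ preserves the filtration, and it induces a lifting obstruction $t^{(j)}$ on each $P^{(j)}$.

The complex $E$ inherits a filtration and an operator $t$. The quotient $E^{(j)}$ is a $\bar B$-free resolution of $U^{(j)}=(\bar A/\p^{(j)})\otimes_{\bar A}N_2$. By (\ref{eqn:flat}), the $U^{(j)}$ are the quotients of a filtration of $U$.

Let $\z$ be a minimal prime of $\Supp_{\bar S}U$. Put $S'=\bar S_\z$ and $c=\dim S'$. By (\ref{eqn:field-diag}) we have $c\ge d-\dim M-\dim N$. The complex $\Con(t;E)$ consists of flat $\bar S$-modules, and its homology is finitely generated over $\bar S$. By (\ref{eqn:field-diag}) and Lemma \ref{lem:obstruction}(1), its total Betti number over $\bar S$ is $h(M\Lot_AN)$. Betti numbers do not increase under localization. So it is enough to prove that
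\begin{equation}\label{eqn:goal}
b:=\beta(\Con(t;E_\z))\ge2^{c+1}.
\end{equation}
Here and below, Betti numbers, lengths and unadorned tensor products are taken over $S'$.

Let $F$ be the minimal $S'$-free resolution of $U_\z$, and choose a quasi-isomorphism $q:F\to E_\z$. There is a chain map $\tau$ of degree $-2$ on $F$ such that $q\tau$ is homotopic to $tq$. Hence $\beta(\Con(\tau;F))=b$. We will estimate the homology of
\[
X:=\Con(\tau\otimes1-1\otimes\tau;\ F\otimes F).
\]

\emph{The lower estimate.} Write $F\otimes F=T^+\oplus T^-$ as in (\ref{eqn:adams}). Since $\tau$ has even degree, $\tau\otimes1-1\otimes\tau$ anticommutes with the involution. So it maps $T^+$ to $T^-$ and $T^-$ to $T^+$. Therefore $X$ is the direct sum of two subcomplexes, one with terms $T^+_n\oplus T^-_{n-1}$ and one with terms $T^-_n\oplus T^+_{n-1}$. By (\ref{eqn:adams}), their Euler characteristics are $2^c\ell(U_\z)$ and $-2^c\ell(U_\z)$. Hence
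\begin{equation}\label{eqn:lower}
h(X)\ge2^{c+1}\ell(U_\z).
\end{equation}

\emph{The upper estimate.} We claim that $t^{(j)}$ is null-homotopic on $E^{(j)}_\z$. Its homotopy class lies in $\Ext^2_{\bar B}(U^{(j)},U^{(j)})_\z$. So it suffices to show that the class vanishes at each prime $\eta\in\Supp U^{(j)}$ whose contraction to $\bar S$ lies in $\z$.

By Lemma \ref{lem:split}, such an $\eta$ is minimal in $\Supp U$. It is then minimal in $\Supp U^{(j)}$, and so it is an associated prime of $U^{(j)}$. By (\ref{eqn:flat}), $U^{(j)}$ is flat, hence torsion-free, over the domain $\bar A/\p^{(j)}$. Thus $\iota_1^{-1}(\eta)=\p^{(j)}$, and Lemma \ref{lem:obstruction}(2) shows that the class vanishes at $\eta$. This proves the claim.

The quasi-isomorphism $1\otimes q$ gives
\[
X\simeq\Con(\tau\otimes1-1\otimes t;\ F\otimes E_\z).
\]
The complex on the right is filtered. By the claim, its quotients are
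\[
\Con(\tau\otimes1-1\otimes t^{(j)};\ F\otimes E^{(j)}_\z)\cong\Con(\tau;F)\otimes E^{(j)}_\z\simeq\Con(\tau;F)\otimes U^{(j)}_\z .
\]
The complex $\Con(\tau;F)$ is homotopy equivalent to a free complex of total rank $b$. So the homology of the $j$-th quotient has length at most $b\,\ell(U^{(j)}_\z)$. Summing over $j$, we obtain
\begin{equation}\label{eqn:upper}
h(X)\le b\,\ell(U_\z).
\end{equation}
Since $U_\z\neq0$, the inequalities (\ref{eqn:lower}) and (\ref{eqn:upper}) give (\ref{eqn:goal}).
\end{proof}

\begin{thm}\label{thm:total}
Let $R$ be a regular local ring, and let $M,N$ be nonzero finitely generated $R$-modules with $\ell(M\otimes_RN)<\infty$. Assume either that $R$ contains a field, or that $R$ has mixed characteristic $p>2$ and one of the following holds:
\begin{enumerate}
\item $p$ is a nonzerodivisor on $M$;
\item $pM=0$ and $pN=0$;
\item $M=R/\p$ for a prime ideal $\p$.
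\end{enumerate}
Then
\[
\sum_i\ell\bigl(\Tor_i^R(M,N)\bigr)\ \ge\ 2^{\dim R-\dim M-\dim N}.
\]
\end{thm}
\begin{proof}
Let $d=\dim R$ and let $e$ be the excess. We may assume that $e\ge1$. In case (3) we may also assume that $p\in\p$, since otherwise (1) holds.

Make the base change of Section \ref{sec:cohen}, so that $R=A/(f)$. Conditions (1) and (2) are preserved. Condition (3) becomes the condition that $M=A/I$, where $I$ is generically a complete intersection and contains $\pi$.

If $R$ contains a field, then $R=\bar A$. By (\ref{eqn:field-diag}), $M\Lot_RN\simeq\Kos(\mathbf{z})\otimes U$ and $d-\dim U\ge e$. The result follows from Theorem \ref{thm:koszul}(2).

In mixed characteristic, Lemma \ref{lem:change} reduces us to proving that
\[
h(M\Lot_AN)\ge2^{e+1}.
\]
Note that $\dim A-\dim M-\dim N=e+1$. So in case (2) this is Proposition \ref{prop:fibre}, and in case (3) it is Proposition \ref{prop:unram}(2).

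In case (1), $M_1$ is flat over $A$ via $\iota_2$, by (\ref{eqn:flat}). Hence $G$ is quasi-isomorphic to the module $L=M_1\otimes_BN_2$. The image under $\iota_2$ of a system of parameters for $N$ cuts $\Supp L$ down to the support of $M_1/(\pi,\mathbf{y})M_1=M/\pi M$. Therefore
\[
\dim L\le\dim N+\dim M-1,
\]
that is, $d-\dim L\ge e+1$. By (\ref{eqn:diag}) and Theorem \ref{thm:koszul}(2),
\[
h(M\Lot_AN)=h(\Kos(\mathbf{z})\otimes L)\ge2^{e+1}.\qedhere
\]
\end{proof}

\end{document}
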